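\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\to}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Braid groups of closed surfaces and virtual sections of the Fadell-Neuwirth short exact sequence}
\author{Claude}
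\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed, connected surface of negative Euler characteristic, orientable or not. Gon\c{c}alves and Guaschi proved that for $m\geq 1$ and $n\geq 2$, the Fadell-Neuwirth short exact sequence
\[
1 \to P_m(M\setminus\{x_1,\ldots,x_n\}) \to P_{n+m}(M) \stackrel{p_{\ast}}{\to} P_n(M) \to 1
\]
does not split. We prove that it does not split over any finite-index subgroup of $P_n(M)$, even after profinite completion. For $m=1$, this remains true when the kernel is replaced by its largest nilpotent quotient of class two, but not when it is replaced by its Abelianisation. As consequences, we solve the splitting problem for the mixed braid groups of $M$, and the virtual splitting problem for the pure braid groups of all surfaces of finite type.
\end{abstract}

\section{Introduction}\label{sec:intro}

Surface braid groups generalise the braid groups of Artin~\cite{A}, and may be defined in terms of configuration spaces~\cite{FoN}. Given a connected surface $M$ and $n\in\N=\{1,2,\ldots\}$, set
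\[
F_n(M)=\{(y_1,\ldots,y_n)\in M^n \mid \text{$y_i\neq y_j$ whenever $i\neq j$}\}.
\]
The \emph{pure braid group} and the \emph{braid group} of $M$ on $n$ strings are $P_n(M)=\pi_1(F_n(M))$ and $B_n(M)=\pi_1(F_n(M)/S_n)$, where $S_n$ permutes the coordinates. For $m\in\N$, deletion of the last $m$ coordinates defines a map $p\colon F_{n+m}(M)\to F_n(M)$. Suppose that $M$ is closed (compact and without boundary) and that $\chi(M)\leq 0$. By the work of Fadell and Neuwirth~\cite{FaN}, $p$ is then a locally-trivial fibration of aspherical spaces, and it gives rise to a short exact sequence
\begin{equation}\label{eq:pbs}
1 \to P_m(M\setminus\{x_1,\ldots,x_n\}) \to P_{n+m}(M) \stackrel{p_{\ast}}{\to} P_n(M) \to 1. \tag{\textbf{PBS}}
\end{equation}

The question of whether~\eqref{eq:pbs} splits dates from the 1960s~\cite{FaN,Bi1}. When $\chi(M)<0$, Gon\c{c}alves and Guaschi showed that it splits precisely when $n=1$, first for orientable surfaces~\cite{GG1}, and then for non-orientable surfaces~\cite[Theorem~1]{GG3}. Chen later gave a cohomological proof in the orientable case~\cite{C1}. The answer for all surfaces of finite type may be found in~\cite[Theorem~2]{GG3}.

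These results leave open the possibility of adding $m$ \emph{unordered} points to a configuration. This is the splitting problem for the projection $B_{n,m}(M)\to B_n(M)$, where $B_{n,m}(M)=\pi_1(F_{n+m}(M)/(S_n\times S_m))$ is the \emph{mixed braid group}. It was studied for the sphere $\St$ in~\cite{GG2,CS2} and for the projective plane $\rp$ in~\cite{Ma1}. For the torus and the Klein bottle, Gon\c{c}alves, Guaschi and Pereiro proved that a section exists if and only if $n$ divides $m$~\cite{GGP}. If $M$ is closed and orientable of genus $g\geq 1$ and $n\geq 2$, Makri proved that a section can exist only if $n+2g-2$ divides $m$~\cite{Ma2}.

A section of $B_{n,m}(M)\to B_n(M)$ restricts to a section of $p_{\ast}$ over a subgroup of finite index. We say that a surjective homomorphism $f\colon G\to G'$ admits a \emph{virtual section} if there are a finite-index subgroup $\Gamma$ of $G'$ and a homomorphism $s\colon \Gamma\to G$ such that $f\circ s$ is the inclusion. For profinite groups, we ask that $\Gamma$ be open and that $s$ be continuous. The profinite completion of $G$ is denoted by $\widehat{G}$.

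Related questions have been considered for the mapping class groups $\Mod(M,n)$ of homeomorphisms of $M$ that fix each of $n$ marked points. For $M$ closed and orientable of genus at least $4$, Chen and Salter proved that $\Mod(M,1)\to \Mod(M,0)$ has no virtual section~\cite{CS1}, and Watanabe proved that the sequence of profinite fundamental groups associated to the universal $n$-punctured curve does not split~\cite{W}. Results of this kind do not decide what happens over the much smaller group $P_n(M)$. One difficulty is that little is known about its finite-index subgroups. In the orientable case, Chen determined their first Betti numbers and their homomorphisms to torsion-free hyperbolic groups when they are normal with Abelian quotient, and posed the general case as a problem~\cite{C2}. Our main theorem applies to all finite-index subgroups.

\begin{thm}\label{th:main}
Let $M$ be a closed, connected surface, orientable or not, with $\chi(M)<0$, and let $m,n\in\N$. The following are equivalent:
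\begin{enumerate}[(a)]
\item $n=1$.
\item The pull-back of $p\colon F_{n+m}(M)\to F_n(M)$ to some connected finite covering space of $F_n(M)$ admits a cross-section.
\item The homomorphism $p_{\ast}\colon P_{n+m}(M)\to P_n(M)$ admits a virtual section.
\item The induced homomorphism $\widehat{P_{n+m}(M)}\to \widehat{P_n(M)}$ admits a virtual section.
\end{enumerate}
\end{thm}

The obstruction of~\cite{GG3} is found by taking $m=1$ and Abelianising the kernel of $p_{\ast}$. The next theorem, from which we shall deduce Theorem~\ref{th:main}, shows that this obstruction vanishes on a subgroup of finite index, and that one more step in the lower central series is enough.

\begin{thm}\label{th:nilp}
Let $M$ be as in Theorem~\ref{th:main}, and let $n\geq 2$. Let $K$ be the kernel of $p_{\ast}\colon P_{n+1}(M)\to P_n(M)$, and set $K_2=[K,K]$ and $K_3=[K,K_2]$.
\begin{enumerate}[(a)]
\item Neither $P_{n+1}(M)/K_3\to P_n(M)$ nor the induced homomorphism of profinite completions admits a virtual section.
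\item The homomorphism $P_{n+1}(M)/K_2\to P_n(M)$ admits a virtual section.
\end{enumerate}
\end{thm}

Together with the known constructions of sections, Theorem~\ref{th:main} settles the virtual splitting problem for every surface of finite type.

\begin{thm}\label{th:complete}
Let $M$ be obtained from a compact, connected surface, with or without boundary, by deleting a finite (possibly empty) set of interior points, and let $m,n\in\N$. Then $p_{\ast}\colon P_{n+m}(M)\to P_n(M)$ fails to admit a virtual section if and only if $M$ is closed, $\chi(M)<0$ and $n\geq 2$.
\end{thm}

It also settles the splitting problem for the mixed braid groups of closed surfaces of negative Euler characteristic. In particular, for $g,n\geq 2$, none of the values of $m$ allowed by the condition of~\cite{Ma2} occurs.

\begin{cor}\label{cor:mixed}
Let $M$ be as in Theorem~\ref{th:main}, and let $m,n\in\N$.
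\begin{enumerate}[(a)]
\item The homomorphism $B_{n,m}(M)\to B_n(M)$ admits a section if and only if $n=1$. The same is true of the fibration $F_{n+m}(M)/(S_n\times S_m)\to F_n(M)/S_n$.
\item If $n\geq 2$, the forgetful homomorphism $\Mod(M,n+m)\to\Mod(M,n)$ does not admit a virtual section.
\end{enumerate}
\end{cor}

There are three further sections. In Section~\ref{sec:cohom}, we collect the facts that we need about the cohomology of $P_n(M)$. In Section~\ref{sec:analysis}, we suppose that a virtual section exists for $m=1$ and $n\geq 2$, and we examine the motion of the additional point. The idea is the following. When the $i$th point travels repeatedly around a non-separating simple closed curve, the additional point travels homologically around the same curve, at a speed that depends on the sheet of the covering. A calculation with the class of the diagonal shows that the mean of this speed is $1/(n-\chi(M))$. Using Dehn twists, we then obtain a mean value property, which implies that for suitable curves the speed is unchanged when the other points move. In Section~\ref{sec:proofs}, this allows us to find a sheet on which the additional point follows two disjoint, homologically independent curves at once. This is impossible, and the results stated above follow.

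The cohomological approach to the splitting problem is that of~\cite{C1}. Lemma~\ref{lem:simple} is a homological counterpart of the description in~\cite{CS1} of the lifts of powers of bounding pair maps, and two-step nilpotent quotients are used as obstructions in~\cite{W}. The proof of Theorem~\ref{th:nilp}(b) uses a crossed homomorphism that goes back to Morita~\cite{Mo}. The main new step is Proposition~\ref{prop:harmonic}.

\section{The low-dimensional cohomology of $P_n(M)$}\label{sec:cohom}

In this section and the next, $M$ is a closed, connected surface with $\chi=\chi(M)<0$. Let $(x_1,\ldots,x_n)$ be the base point of $F_n(M)$. We write $p_i$ for the projection of $M^n$ or $F_n(M)$ onto the $i$th coordinate, and also for the induced homomorphism $P_n(M)\to\pi_1(M,x_i)$. Let
\[
M_i=M\setminus\{x_j \mid j\neq i\} \quad\text{and}\quad N_i=\pi_1(M_i,x_i).
\]
By~\eqref{eq:pbs}, $N_i$ may be identified with the kernel of the homomorphism that forgets the $i$th string of $P_n(M)$. We shall use three elementary facts:
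\begin{enumerate}[(F1)]
\item If $i\neq j$, elements of $N_i$ and $N_j$ that are represented by disjoint loops commute.
\item The subgroups $N_j$, $j\neq i$, generate $\Ker(p_i)$.
\item If $n\geq 2$, then $(p_1,p_2)\colon P_n(M)\to \pi_1(M,x_1)\times\pi_1(M,x_2)$ is surjective.
\end{enumerate}
Fact~(F2) follows by induction on $n$, since forgetting the $j$th string has kernel $N_j$ and maps each of the other subgroups $N_l$ onto its analogue in $P_{n-1}(M)$. Fact~(F3) holds because $p_i$ maps $N_i$ onto $\pi_1(M,x_i)$ and is trivial on $N_j$ for $j\neq i$.

Fix a prime $\ell$, and let $R=\Q_{\ell}$. Set $H=H_1(M;R)$, and let $[\gamma]\in H$ denote the class of a loop $\gamma$. Let $w\colon\pi_1(M)\to\{\pm1\}$ be the orientation character, let $\Rt$ be the local system obtained by twisting $R$ by $w$, and let $\Rt_i=p_i^{\ast}\Rt$. Since $M$ and $F_n(M)$ are aspherical, we identify their cohomology with that of their fundamental groups. To treat all surfaces together, we put $\varepsilon=1$ if $M$ is orientable (so that $\Rt=R$), and $\varepsilon=0$ otherwise. In the latter case, terms with coefficient $\varepsilon$ are to be omitted. The dimension of $H$ is
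\[
d=1+\varepsilon-\chi.
\]

Let $\omega\in H^2(M;\Rt)$ be the Poincar\'e dual of a point, and let $\omega_i=p_i^{\ast}\omega$. By Poincar\'e duality, there are bases $\alpha_1,\ldots,\alpha_d$ of $H^1(M;R)$ and $\beta_1,\ldots,\beta_d$ of $H^1(M;\Rt)$, consisting of rational classes, for which $\alpha_r\cup\beta_{r'}=\delta_{r,r'}\,\omega$. For $\alpha,\alpha'\in H^1(M;R)$, we have
\begin{equation}\label{eq:cupM}
\alpha\cup\alpha'=\varepsilon\, I(\alpha,\alpha')\,\omega.
\end{equation}
Here, if $M$ is orientable, $I$ is a non-degenerate alternating form of rank $d\geq 4$. If not, then $H^2(M;R)=0$, and we set $I=0$.

The Poincar\'e dual of the diagonal of $M\times M$ is
\[
\Delta=1\times\omega+\varepsilon\,\omega\times 1-\sum_{r=1}^{d}\alpha_r\times\beta_r\in H^2(M\times M;\Rt_2).
\]
This is~\cite[Theorem~11.11]{MS}, whose proof applies equally to non-orientable manifolds if one uses the twisted fundamental class. For $j\neq i$, let $\Delta_{j,i}=(p_j,p_i)^{\ast}\Delta\in H^2(M^n;\Rt_i)$. Since $\Delta$ vanishes on the complement of the diagonal, we obtain
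\begin{equation}\label{eq:diag}
\omega_i+\varepsilon\,\omega_j=\sum_{r=1}^{d}p_j^{\ast}\alpha_r\cup p_i^{\ast}\beta_r \quad\text{in $H^2(P_n(M);\Rt_i)$, for all $j\neq i$.}
\end{equation}
Equations~\eqref{eq:cupM} and~\eqref{eq:diag} also hold with $\Q$ in place of $R$. The following proposition is well known for orientable surfaces. We give a proof that covers both cases.

\begin{prop}\label{prop:cohom}\mbox{}
\begin{enumerate}[(a)]
\item Restriction defines an isomorphism $H^1(M^n;R)\to H^1(P_n(M);R)$.
\item For each $i$, the class $\omega_i$ is non-zero in $H^2(P_n(M);\Rt_i)$. If $M$ is orientable, then $\omega_1,\ldots,\omega_n$ are linearly independent in $H^2(P_n(M);R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be $R$ or $\Rt_i$. The points of $M^n$ that lie on at least two of the diagonals $\{y_j=y_l\}$ form a finite union of closed submanifolds of codimension $4$, so deleting them does not affect cohomology in degrees at most $2$. What remains of the diagonals is a family of disjoint, connected submanifolds $D_{j,l}\cong F_{n-1}(M)$, $j<l$, and the normal bundle of $D_{j,l}$ is $p_j^{\ast}TM$. The Thom isomorphism thus yields an exact sequence
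\begin{multline*}
0\to H^1(M^n;L)\to H^1(F_n(M);L)\to\bigoplus_{j<l}H^0(D_{j,l};L\otimes\Rt_j)\\
\stackrel{\iota}{\to} H^2(M^n;L)\to H^2(F_n(M);L).
\end{multline*}
If $M$ is orientable, each summand is one dimensional, and $\iota$ sends a generator to $\Delta_{j,l}$. Suppose that $M$ is non-orientable. If $L=R$, all of the summands vanish. If $L=\Rt_i$, the system $L\otimes\Rt_j$ is trivial on $D_{j,l}$ exactly when $i\in\{j,l\}$, and $\iota$ sends generators of these $n-1$ summands to the classes $\Delta_{j,i}$, $j\neq i$.

Now $H^2(M^n;L)$ has one K\"unneth summand of type $H^1\otimes H^1$ for each pair of indices. In all of the above cases, the class associated to a pair has a non-zero component in the summand of that pair, and zero component in those of the other pairs. Hence $\iota$ is injective, which proves~(a). The classes $\omega_j$ have no components of this type, and~(b) follows.
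\end{proof}

\section{Analysis of a virtual section in the case $m=1$, $n\geq 2$}\label{sec:analysis}

Let $n\geq 2$, and write $P=P_n(M)$ and $E=P_{n+1}(M)$. Throughout this section, we assume that $\widehat{E/K_3}\to\widehat{P}$ admits a virtual section. Then there are a finite-index subgroup $\Gamma$ of $P$ and a homomorphism
\[
s\colon\Gamma\to\widehat{E/K_3}
\]
that lifts the canonical homomorphism $\Gamma\to\widehat{P}$. Passing to a smaller subgroup, we may suppose that $\Gamma$ is normal in $P$, and that the characters $w\circ p_1,\ldots,w\circ p_n$ are trivial on $\Gamma$. Let $Q=P/\Gamma$, and let $k$ be the order of $Q$. Thus $u^k\in\Gamma$ for all $u\in P$.

The homology class of the last string defines a homomorphism from $E$ to the profinite Abelian group $H_1(M;\Z)\otimes\Z_{\ell}$, and hence a continuous homomorphism from $\widehat{E/K_3}$ to this group. Composing with $s$ and with the natural map to $H$, we obtain a homomorphism
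\[
\varphi\colon\Gamma\to H.
\]
If $\alpha\in H^1(M;R)$, we write $\varphi^{\ast}\alpha$ for $\alpha\circ\varphi\in H^1(\Gamma;R)$. Let $\Omega=\varphi^{\ast}\alpha_1\cup\varphi^{\ast}\beta_1$ if $M$ is orientable, and let $\Omega=0$ otherwise. We use the same symbol for a cohomology class of $P$ and for its restriction to $\Gamma$.

\begin{lem}\label{lem:relations}
For all $\alpha,\alpha'\in H^1(M;R)$ and $1\leq i\leq n$, we have
\begin{align}
\varphi^{\ast}\alpha\cup\varphi^{\ast}\alpha'&=I(\alpha,\alpha')\,\Omega &&\text{in $H^2(\Gamma;R)$,}\label{eq:R1}\\
\omega_i+\Omega&=\sum_{r=1}^{d}\varphi^{\ast}\alpha_r\cup p_i^{\ast}\beta_r &&\text{in $H^2(\Gamma;\Rt_i)$.}\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
By bilinearity, we may take $\alpha$ and $\alpha'$ to be rational. Consider the following relations in the cohomology of $E$: the pull-back of~\eqref{eq:cupM} by $p_{n+1}$, and~\eqref{eq:diag} for $P_{n+1}(M)$ with $j=n+1$. If we substitute $\alpha_1\cup\beta_1$ for $\omega$ and use graded commutativity, each of them takes the form
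\[
\sum_{\nu=1}^{e}\mu_{\nu}\cup\lambda_{\nu}=0 \quad\text{in $H^2(E;\Q_{\eta})$.}
\]
Here $\eta$ is either the trivial character or $w\circ p_i$, the module $\Q_{\eta}$ is $\Q$ twisted by $\eta$, the $\lambda_{\nu}\colon E\to\Q$ are homomorphisms, and the $\mu_{\nu}\colon E\to\Q_{\eta}$ are $1$-cocycles. Moreover, each $\lambda_{\nu}$ and each $\mu_{\nu}$ is either pulled back from $P$, or is of the form $p_{n+1}^{\ast}\alpha''$ for some $\alpha''\in H^1(M;\Q)$.

Regard $\mu=(\mu_{\nu})$ as a row and $\lambda=(\lambda_{\nu})$ as a column. The relation says that there is a function $z\colon E\to\Q$ for which
\[
z(uv)=z(u)+\eta(u)z(v)+\mu(u)\lambda(v) \quad\text{for all $u,v\in E$,}
\]
or equivalently, for which
\begin{equation}\label{eq:rho}
\rho(u)=\begin{pmatrix}\eta(u)&\mu(u)&z(u)\\ 0&\mathrm{Id}_e&\lambda(u)\\ 0&0&1\end{pmatrix}
\end{equation}
defines a representation of $E$. Since $E$ is finitely generated and $\det\rho(u)=\pm1$, after multiplying $\lambda$ and $\mu$ by a suitable positive integer and $z$ by its square, we may suppose that $\rho(E)\subseteq\GL_{e+2}(\Z)$. The character $\eta$ is trivial on $K$, so $\rho(K)$ is nilpotent of class at most two, and $\rho(K_3)$ is trivial. Therefore $\rho$ induces a continuous homomorphism $\widehat{\rho}\colon\widehat{E/K_3}\to\GL_{e+2}(\Z_{\ell})$, whose values have the same block form.

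Consider the representation $\widehat{\rho}\circ s$ of $\Gamma$. Those of the functions $\eta$, $\lambda_{\nu}$ and $\mu_{\nu}$ that come from $P$ are entries of integral representations of $P$ of degree at most $2$, so they extend continuously to $\widehat{P}$. By density, the corresponding entries of $\widehat{\rho}$ factor through these extensions. As $s$ lifts $\Gamma\to\widehat{P}$, the corresponding entries of $\widehat{\rho}\circ s$ are the restrictions to $\Gamma$ of the original functions on $P$. Similarly, an entry $p_{n+1}^{\ast}\alpha''$ of $\rho$ becomes the entry $\varphi^{\ast}\alpha''$ of $\widehat{\rho}\circ s$. The upper right-hand entry of $\widehat{\rho}\circ s$ now shows that the given relation holds in the cohomology of $\Gamma$ over $R$, with $\varphi^{\ast}$ in place of $p_{n+1}^{\ast}$. This gives~\eqref{eq:R1} and~\eqref{eq:R2}.
\end{proof}

These two equations are the only consequences of the existence of $s$ that we shall use. For $q\in P$, define $\varphi_q\colon\Gamma\to H$ by
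\[
\varphi_q(u)=\varphi(quq^{-1}).
\]
This homomorphism depends only on the class of $q$ in $Q$. If $L$ is $R$ or $\Rt_i$, then $Q$ acts on $H^{\ast}(\Gamma;L)$, the actions are compatible with cup products, and restriction identifies $H^{\ast}(P;L)$ with the subspace of invariants~\cite[Proposition~III.10.4]{Br}. Applying $q^{-1}$, we see that~\eqref{eq:R1} and~\eqref{eq:R2} remain true when $\varphi$ and $\Omega$ are replaced by $\varphi_q$ and $\Omega_q=q^{-1}\cdot\Omega$.

A pair of commuting elements $u,v\in\Gamma$ defines a homomorphism $\Z^2\to\Gamma$, and so a class $T(u,v)\in H_2(\Gamma;R)$. With a suitable orientation convention,
\begin{equation}\label{eq:torus}
\langle\xi\cup\xi',T(u,v)\rangle=\xi(u)\xi'(v)-\xi(v)\xi'(u) \quad\text{for all $\xi,\xi'\in H^1(\Gamma;R)$.}
\end{equation}

\begin{lem}\label{lem:commute}
Let $q\in P$, and let $u,v\in\Gamma$ commute. Then $\langle\Omega_q,T(u,v)\rangle=0$, and the vectors $\varphi_q(u)$ and $\varphi_q(v)$ are linearly dependent.
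\end{lem}

\begin{proof}
By~\eqref{eq:R1} and~\eqref{eq:torus}, for all $\alpha,\alpha'\in H^1(M;R)$ we have
\[
\alpha(\varphi_q(u))\,\alpha'(\varphi_q(v))-\alpha(\varphi_q(v))\,\alpha'(\varphi_q(u))=\langle\Omega_q,T(u,v)\rangle\, I(\alpha,\alpha').
\]
The left-hand side is an alternating form of rank at most $2$. If $M$ is orientable then $I$ has rank at least $4$, and otherwise $\Omega_q=0$. In both cases $\langle\Omega_q,T(u,v)\rangle=0$. So the left-hand side vanishes identically, which is the second assertion.
\end{proof}

By a \emph{curve at $x_i$} we mean an oriented simple closed curve in $M_i$ that passes through $x_i$. We also regard it as an element of $N_i\subseteq P$. Such a curve $\gamma$ is \emph{admissible} if $M\setminus\gamma$ is connected and $[\gamma]\neq0$.

\begin{lem}\label{lem:simple}
If $\gamma$ is an admissible curve at $x_i$, then $\varphi_q(\gamma^k)\in R\,[\gamma]$ for all $q\in P$.
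\end{lem}

\begin{proof}
Since $n\geq2$, we may choose $j\neq i$. Let $v\in N_j\cap\Gamma$ be represented by a loop in $M_j\setminus\gamma$. By~(F1), $v$ commutes with $\gamma^k$. The system $\Rt_j$ is trivial on $\Gamma$, so we may evaluate~\eqref{eq:R2}, for $\varphi_q$ and the index $j$, on $T(\gamma^k,v)$. The class $\Omega_q$ contributes nothing by Lemma~\ref{lem:commute}. Nor does $\omega_j=p_j^{\ast}\alpha_1\cup p_j^{\ast}\beta_1$, because $p_j(\gamma^k)=1$. Using~\eqref{eq:torus} and $p_j(\gamma^k)=1$ once more, we find that
\[
(p_j^{\ast}\xi)(v)=0, \quad\text{where}\quad \xi=\sum_{r=1}^{d}\alpha_r\bigl(\varphi_q(\gamma^k)\bigr)\,\beta_r\in H^1(M;\Rt).
\]
The loops under consideration form a finite-index subgroup of $\pi_1(M_j\setminus\gamma,x_j)$, and this group maps onto $\pi_1(M\setminus\gamma,x_j)$. So $\xi$ vanishes on a finite covering of the connected surface $M\setminus\gamma$, and by transfer, it vanishes on $M\setminus\gamma$. It therefore lies in the image of $H^1(M,M\setminus\gamma;\Rt)\to H^1(M;\Rt)$. Poincar\'e duality identifies this map with $H_1(\gamma;R)\to H_1(M;R)$, and by the choice of the bases, it identifies $\xi$ with $\pm\varphi_q(\gamma^k)$. The result follows.
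\end{proof}

For each admissible curve $\gamma$, we may thus define a function $\theta_{\gamma}\colon Q\to R$ by
\begin{equation}\label{eq:theta}
\varphi_q(\gamma^k)=k\,\theta_{\gamma}(q)\,[\gamma].
\end{equation}
We also view $\theta_{\gamma}$ as a function on $P$. It is the speed referred to in the Introduction.

\begin{prop}\label{prop:mean}
For every admissible curve $\gamma$,
\[
\frac{1}{k}\sum_{q\in Q}\theta_{\gamma}(q)=\frac{1}{n-\chi}.
\]
In particular, $\theta_{\gamma}$ is not identically zero.
\end{prop}

\begin{proof}
Let $\overline{\varphi}$ and $\overline{\Omega}$ be the means over $q\in Q$ of the $\varphi_q$ and of the $\Omega_q$. Being invariant under $Q$, they extend uniquely to a homomorphism $P\to H$ and to a class in $H^2(P;R)$. By Proposition~\ref{prop:cohom}(a), there are endomorphisms $A_1,\ldots,A_n$ of $H$ such that
\[
\overline{\varphi}(u)=\sum_{j=1}^{n}A_j[p_j(u)] \quad\text{for all $u\in P$.}
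\]
If $\gamma$ is an admissible curve at $x_i$, then~\eqref{eq:theta} shows that $[\gamma]$ is an eigenvector of $A_i$, and that its eigenvalue is the mean of $\theta_{\gamma}$.

We claim that $A_i$ is multiplication by a scalar $t_i$. Any non-separating simple closed curve whose class in $H$ is non-zero is isotopic to an admissible curve at $x_i$, so its class is an eigenvector of $A_i$. If $M$ is orientable, this applies to every primitive integral class, and the claim follows. If $M$ is non-orientable of genus $g$, it applies to the cores of $g$ disjoint crosscaps. When suitably oriented, their classes span $H$, and the only relation between them is that their sum is zero. Applying $A_i$ to this relation shows that the $g$ eigenvalues are equal, which proves the claim.

We now take the mean over $Q$ of equation~\eqref{eq:R2}. We use~\eqref{eq:diag} for the terms with $j\neq i$, and $\sum_r\alpha_r\cup\beta_r=d\,\omega$ for the term with $j=i$. This gives the following equality in $H^2(P;\Rt_i)$:
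\[
\omega_i+\overline{\Omega}=\sum_{j=1}^{n}t_j\sum_{r=1}^{d}p_j^{\ast}\alpha_r\cup p_i^{\ast}\beta_r=\sum_{j\neq i}t_j(\omega_i+\varepsilon\,\omega_j)+(1+\varepsilon-\chi)\,t_i\,\omega_i.
\]
Setting $t=t_1+\cdots+t_n$, we may rewrite it as
\begin{equation}\label{eq:averaged}
\overline{\Omega}-\varepsilon\sum_{j=1}^{n}t_j\,\omega_j=(t-\chi t_i-1)\,\omega_i.
\end{equation}
If $M$ is non-orientable, the left-hand side of~\eqref{eq:averaged} is zero. If $M$ is orientable, it does not depend on $i$, so it is a multiple of both $\omega_1$ and $\omega_2$, and it is zero by Proposition~\ref{prop:cohom}(b). In both cases, the same proposition implies that $t-\chi t_i=1$ for all $i$. Since $\chi\neq0$, the $t_i$ are all equal, and hence $t_i=1/(n-\chi)$.
\end{proof}

\begin{rem}
For a section of $p_{\ast}$ defined on the whole of $P$, the $t_i$ would be integers, and Proposition~\ref{prop:mean} would already be a contradiction. This may be compared with the proof of~\cite[Theorem~1]{GG3}, which ends with the fact that $(n-1)/(n+g-2)=(n-1)/(n-\chi)$ is not an integer. For a virtual section there is no such integrality, and we need information about the individual values of $\theta_{\gamma}$.
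\end{rem}

\begin{prop}\label{prop:harmonic}
Let $a$, $b$ and $c$ be curves at $x_i$ whose classes in $H$ are pairwise linearly independent. Suppose that $a$ and $b$ are two-sided, and that each of $b$ and $c$ meets $a$ only at $x_i$, where it crosses $a$ transversally. Then the three curves are admissible, and for $q\in P$, the value $\theta_c(q)$ depends only on $p_i(q)$.
\end{prop}

\begin{proof}
Each of the curves crosses some closed curve exactly once, so it is non-separating, and thus admissible.

Let $a'$ be a nearby parallel copy of $a$ that $c$ crosses just before returning to $x_i$. One of the two $k$-fold Dehn twists along $a'$, supported in a thin annulus that contains none of the base points, sends $c$ to a curve at $x_i$ that represents $ca^k\in N_i$. This curve is non-separating, and its class is $[c]+k[a]\neq0$, so it is admissible. In the identity
\[
(ca^k)^k=(ca^kc^{-1})(c^2a^kc^{-2})\cdots(c^ka^kc^{-k})\,c^k,
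\]
each of the $k+1$ factors on the right belongs to $\Gamma$. Since $\varphi_q(c^ra^kc^{-r})=\varphi_{qc^r}(a^k)$, it follows that
\[
\varphi_q\bigl((ca^k)^k\bigr)=k\sum_{r=1}^{k}\theta_a(qc^r)\,[a]+k\,\theta_c(q)\,[c].
\]
By Lemma~\ref{lem:simple}, this vector is a multiple of $k[a]+[c]$. As $[a]$ and $[c]$ are linearly independent, we obtain the mean value property
\begin{equation}\label{eq:mvp}
\theta_c(q)=\frac{1}{k}\sum_{r=1}^{k}\theta_a(qc^r) \quad\text{for all $q\in P$.}
\end{equation}

For $u\in P$ and a function $\theta$ on $Q$, let $(\Pi_u\theta)(q)=\frac{1}{k}\sum_{r=1}^{k}\theta(qu^r)$. Both $a$ and $b$ are two-sided, so the proof of~\eqref{eq:mvp} also applies with $(a,b)$ and with $(b,a)$ in place of $(a,c)$. Hence
\begin{equation}\label{eq:proj}
\theta_b=\Pi_b\theta_a \quad\text{and}\quad \theta_a=\Pi_a\theta_b.
\end{equation}
We claim that any two functions that satisfy~\eqref{eq:proj} are equal. The equations are linear with rational coefficients, so by composing with arbitrary $\Q$-linear maps $R\to\Q$, it suffices to check this for functions with values in $\Q$. Give $\Q^{Q}$ its standard inner product. Since $u^k$ is trivial in $Q$, the operator $\Pi_u$ is the orthogonal projection onto the functions that are invariant under right multiplication by $u$. So~\eqref{eq:proj} implies that $\|\theta_b\|\leq\|\theta_a\|\leq\|\theta_b\|$, and that
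\[
\|\theta_a-\theta_b\|^2=\|\theta_a\|^2-\|\theta_b\|^2=0.
\]
This proves the claim, and so $\theta_a=\theta_b$.

Now consider the subgroup
\[
S=\{u\in P \mid \text{$\theta_a(qu)=\theta_a(q)$ for all $q\in P$}\}.
\]
By~\eqref{eq:theta}, $S$ contains the centraliser of $a$ in $P$. Since $\theta_a=\theta_b$, it also contains the centraliser of $b$. Let $j\neq i$. The only common point $x_i$ of $a$ and $b$ does not belong to $M_j$, so $M_j$ is the union of the connected open sets $M_j\setminus a$ and $M_j\setminus b$. Their intersection $M_j\setminus(a\cup b)$ contains $x_j$. It is connected, because a regular neighbourhood of $a\cup b$ is a torus with one boundary component. By van Kampen's theorem, $N_j$ is generated by loops that are disjoint from $a$ and loops that are disjoint from $b$. Thus $N_j\subseteq S$ by~(F1), and then $\Ker(p_i)\subseteq S$ by~(F2). In other words, $\theta_a(q)$ depends only on $p_i(q)$. By~\eqref{eq:mvp}, the same is true of $\theta_c(q)$.
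\end{proof}

\section{Proofs of Theorems~\ref{th:main}, \ref{th:nilp} and~\ref{th:complete}}\label{sec:proofs}

We begin with Theorem~\ref{th:nilp}, and then derive the other statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{th:nilp}]
(a) If $\Gamma$ has finite index in a group $G$, its closure in $\widehat{G}$ is open and may be identified with $\widehat{\Gamma}$. So a virtual section of a homomorphism induces a virtual section of its profinite completion. It therefore suffices to show that the assumption of Section~\ref{sec:analysis} leads to a contradiction.

We first construct six curves. In the torus $\T=\mathbb{R}^2/\Z^2$, with coordinates $(X,Y)$, let $x_1=(0,0)$ and $x_2=(\frac14,\frac12)$, and consider the following circles, oriented arbitrarily:
\begin{align*}
a_1&=\{X=0\}, & b_1&=\{Y=0\}, & c_1&=\{Y=X\},\\
a_2&=\{X=\tfrac14\}, & b_2&=\{Y=X+\tfrac14\}, & c_2&=\{Y=\tfrac12\}.
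\end{align*}
The circles with index $i$ pass through $x_i$ and avoid the other point. The circles $c_1$ and $c_2$ meet only at $(\frac12,\frac12)$. Let $D$ be a small disc centred at this point and disjoint from $a_1$, $b_1$, $a_2$ and $b_2$.

Since $\chi(M)<0$, the surface $M$ is the connected sum of $\T$ and a closed surface other than $\St$. So we may obtain $M$ from $\T$ by inserting in $D$ either a positive number of handles or a positive number of crosscaps. We modify $c_1$ and $c_2$ inside $D$ so that they become disjoint simple closed curves in $M$. In the first case, we let $c_1$ pass over $c_2$ along a handle. In the second case, we place one crosscap at the crossing point, and let both curves pass through it. We choose $x_3,\ldots,x_n$ away from all six curves. There is no loss of generality in taking $(x_1,\ldots,x_n)$ as base point, because the homeomorphisms of $M$ act transitively on $F_n(M)$.

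The map $M\to\T$ that collapses the handles or crosscaps sends the homology class of each curve to that of the original circle. Hence $[a_i]$, $[b_i]$ and $[c_i]$ are pairwise linearly independent for $i=1,2$, and $[c_1]$ and $[c_2]$ are linearly independent. Each triple $(a_i,b_i,c_i)$ thus satisfies the hypotheses of Proposition~\ref{prop:harmonic}.

By Proposition~\ref{prop:mean}, there exist $q_1,q_2\in P$ such that $\theta_{c_1}(q_1)\neq0$ and $\theta_{c_2}(q_2)\neq0$. By~(F3), there exists $q\in P$ with $p_1(q)=p_1(q_1)$ and $p_2(q)=p_2(q_2)$. Proposition~\ref{prop:harmonic} shows that $\theta_{c_1}(q)$ and $\theta_{c_2}(q)$ are both non-zero, so the vectors
\[
\varphi_q(c_1^k)=k\,\theta_{c_1}(q)\,[c_1] \quad\text{and}\quad \varphi_q(c_2^k)=k\,\theta_{c_2}(q)\,[c_2]
\]
are linearly independent. But $c_1$ and $c_2$ are disjoint, so $c_1^k$ and $c_2^k$ are commuting elements of $\Gamma$ by~(F1). This contradicts Lemma~\ref{lem:commute}.

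\medskip
\noindent (b) The group $K$ is free of rank $r=n+1-\chi(M)\geq 2$. Let $y_1,\ldots,y_r$ be a basis, and let $A=K/K_2$. For an automorphism $\psi$ of $K$, let $J(\psi)$ be the matrix of Fox derivatives $(\partial\psi(y_i)/\partial y_j)$, with entries projected to $\Z[A]$ (see~\cite{Fo}). The chain rule gives $J(\psi\psi')=\psi(J(\psi'))\,J(\psi)$. So $\det J(\psi)$ is a unit of the Laurent polynomial ring $\Z[A]$, and is equal to $\pm\kappa(\psi)$ for a unique $\kappa(\psi)\in A$. If $\psi$ is the conjugation $y\longmapsto vyv^{-1}$, where $v\in K$, the $(i,j)$ entry of $J(\psi)$ is $v\,\delta_{i,j}+(1-y_i)\,\partial v/\partial y_j$. Thus $J(\psi)$ is the sum of a scalar matrix and a matrix of rank at most one, and the fundamental formula of the free differential calculus yields
\[
\det J(\psi)=v^{r-1}\Bigl(v+\sum_{i=1}^{r}(1-y_i)\frac{\partial v}{\partial y_i}\Bigr)=v^{r-1}.
\]

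Let $E=P_{n+1}(M)$ act on $K$ by conjugation, and write $A$ additively from now on. We obtain a map $\kappa\colon E\to A$ that satisfies $\kappa(uu')=\kappa(u)+u\cdot\kappa(u')$, and whose restriction to $K$ is $r-1$ times the Abelianisation. It descends to a crossed homomorphism $\kappa\colon E/K_2\to A$. The subgroup $\Lambda=\kappa^{-1}(0)$ of $E/K_2$ meets $A$ trivially, so it projects injectively to $P_n(M)$. Further, $A\Lambda=\kappa^{-1}((r-1)A)$ is the stabiliser of $0$ for the affine action of $E/K_2$ on the finite set $A/(r-1)A$ defined by $\kappa$, so it has finite index. Hence $\Lambda$ projects isomorphically onto a finite-index subgroup of $P_n(M)$, and the inverse of this isomorphism is a virtual section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $n=1$, then $p$ is known to have a cross-section~\cite{GG1,GG3}. We recall a construction. The above description of $M$ provides a retraction $f$ of $M$ onto the circle $b_1\cong\mathbb{R}/\Z$, and one adds to $x\in M$ the points $f(x)+j/(m+1)$, $1\leq j\leq m$. So~(a) implies~(b). Taking fundamental groups shows that~(b) implies~(c), and~(c) implies~(d) by the first paragraph of the proof of Theorem~\ref{th:nilp}.

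Finally, suppose that~(d) holds and that $n\geq2$. Composing the virtual section with the homomorphisms
\[
\widehat{P_{n+m}(M)}\to\widehat{P_{n+1}(M)}\to\widehat{P_{n+1}(M)/K_3},
\]
which commute with the projections to $\widehat{P_n(M)}$, we obtain a contradiction to Theorem~\ref{th:nilp}(a). So~(d) implies~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
If $M$ is not closed, or if it is the sphere, the torus or the Klein bottle, then $p_{\ast}$ has a section for all $m$ and $n$ by~\cite[Theorem~2]{GG3}. If $M$ is closed and $\chi(M)<0$, we apply Theorem~\ref{th:main}.

It remains to find a virtual section when $M=\rp$. If $n=1$, then $P_1(\rp)$ is finite, and we may take the trivial subgroup. If $n\geq2$, consider the finite covering space
\[
\{(u_1,\ldots,u_n)\in(\St)^n \mid \text{$u_i\neq\pm u_j$ whenever $i\neq j$}\}
\]
of $F_n(\rp)$. For a point of this space, let $\delta$ be the least distance, in the round metric on $\rp$, from the image of $u_1$ to those of $u_2,\ldots,u_n$. On the shortest geodesic from $u_1$ to $u_2$, take the points at distance $j\delta/(m+1)$ from $u_1$, where $1\leq j\leq m$. Their images in $\rp$ vary continuously, are pairwise distinct, and differ from the images of the $u_i$. This defines a cross-section of the pull-back of $p$, and hence a virtual section of $p_{\ast}$.
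\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
(a) If $n=1$, a cross-section of $p$ induces one of the given fibration, and hence a section of the homomorphism. Conversely, suppose that $s$ is a section of $B_{n,m}(M)\to B_n(M)$. Since $P_{n+m}(M)$ has finite index in $B_{n,m}(M)$, the subgroup $\Gamma=s^{-1}(P_{n+m}(M))$ has finite index in $B_n(M)$. It is contained in $P_n(M)$, and the restriction of $s$ to $\Gamma$ is a virtual section of $p_{\ast}$. So $n=1$ by Theorem~\ref{th:main}.

\medskip
\noindent (b) Since $\chi(M)<0$, the Birman exact sequence identifies $P_n(M)$ with the kernel of $\Mod(M,n)\to\Mod(M,0)$, compatibly with the forgetful homomorphisms~\cite{Bi2,S}. The preimage of $P_n(M)$ in $\Mod(M,n+m)$ is therefore $P_{n+m}(M)$. A section over a finite-index subgroup $\Gamma$ of $\Mod(M,n)$ would restrict to a section of $p_{\ast}$ over $\Gamma\cap P_n(M)$, which is impossible for $n\geq2$ by Theorem~\ref{th:main}.
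\end{proof}

\end{document}
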